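\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
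\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Vl}{\underline{V}}
\newcommand{\Vu}{\overline{V}}
\newcommand{\norm}[1]{\lVert{#1}\rVert}

\begin{document}

\title[Sharp exit laws for SDDEs]{The exact exit rate and the exponential exit law for small noise stochastic delay differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{60F10, 34K50, 60J25}

\keywords{Stochastic delay differential equation, exit time, quasipotential, exponential law, generalized coupling}

\begin{abstract}
We study the time $\rho^\ve$ at which a stochastic delay differential equation with small nondegenerate multiplicative noise leaves a domain of path segments surrounding a stable equilibrium, periodic orbit or other transitive attractor. Lipshutz placed the limit points of $\ve\log\EE\rho^\ve$ between two constants and asked whether they agree. We give a necessary and sufficient condition for equality. We verify it for all convex domains, all Lipschitz domains, and neighborhoods of any radius of the attractor. For these domains we also prove that $\rho^\ve/\EE\rho^\ve$ is asymptotically exponential, although the equation need not be strong Feller. When the noise coefficient has no delay, the exponential law requires no boundary regularity. Our results allow unbounded domains and characteristic boundaries. In the other direction, every asymptotically stable orbit has a regular open neighborhood for which the two constants differ and are both limit points, and with a delayed noise coefficient the exit time from such a neighborhood can be asymptotically deterministic along a sequence.
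\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

Feedback that acts after a time lag appears in models of gene regulation, neuronal networks and congestion control. Such systems typically operate near a stable equilibrium or oscillation, and weak noise eventually drives them away from it. This work concerns the time at which that happens. We consider the stochastic delay differential equation (SDDE)
\begin{equation}\label{eq:sdde}
dX^\ve(t)=b(X^\ve_t)\,dt+\sqrt\ve\,\sigma(X^\ve_t)\,dW(t),\qquad t\ge0,
\end{equation}
where the segment $X_t^\ve=X^\ve(t+\cdot)$ belongs to $\bC=C([-\tau,0],\R^d)$, the coefficients are Lipschitz, and $\sigma\sigma'$ is uniformly elliptic. It perturbs the delay differential equation (DDE)
\begin{equation}\label{eq:dde}
\dot x(t)=b(x_t),\qquad t\ge0.
\end{equation}
Given a stable orbit $\bO$ of \eqref{eq:dde} and an open set $\bD\subset\bC$ containing it, put $\rho^\ve=\inf\{t\ge0:X^\ve_t\notin\bD\}$.

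Suppose that $\bO$ is an equilibrium or a periodic orbit, $\bD$ is bounded, and a uniform neighborhood of $\bD$ is uniformly attracted to $\bO$. Lipshutz \cite[Theorem 3.9]{Lip} proved that
\[
\Vl\le\liminf_{\ve\to0}\ve\log\EE\rho^\ve\le\limsup_{\ve\to0}\ve\log\EE\rho^\ve\le\Vu,
\]
where $\Vl$ is the cost, measured by the quasipotential $V$, of approaching the complement of $\bD$, and $\Vu$ is the cost of leaving its closure. He showed that $\Vl=\Vu$ for a ball centered at an equilibrium, and left the equality open otherwise \cite[Remark 3.12 and Lemma 3.13]{Lip}. In particular, the exit rate from a neighborhood of a periodic orbit was not determined. We settle this question and also find the limiting distribution of $\rho^\ve$.

\begin{enumerate}
\item We have $\Vl=\min_{\partial\bD}V$, and $\Vl=\Vu$ if and only if some minimizer is a limit of exterior points in the $H^1$ norm. This and the bounds above hold without boundedness of $\bD$, without uniform attraction, and without attraction of $\partial\bD$ (Theorem \ref{thm:bounds}).
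\item If $\bD$ is convex, or Lipschitz, or a neighborhood of any radius of $\bO$, or a finite intersection of such sets, then
\[
\ve\log\EE\rho^\ve\to\min_{\partial\bD}V\qquad\text{and}\qquad\PP(\rho^\ve>t\,\EE\rho^\ve)\to e^{-t}.
\]
If $\sigma(\phi)$ depends only on $\phi(0)$, the second limit needs no boundary regularity (Theorem \ref{thm:main}).
\item Neither limit holds for all regular domains, that is, connected sets equal to the interior of their closure, even under the hypotheses of \cite{Lip} (Theorem \ref{thm:counter}).
\end{enumerate}
We do not address degenerate noise or the subexponential prefactor of $\EE\rho^\ve$.

The main difficulty is the exponential law. When $\sigma$ depends on the past, one segment of the solution can determine the entire history \cite{Sch}. Solutions with different initial conditions may then have mutually singular laws at all times, so they cannot be made to meet. They can be made to approach each other exponentially fast, but nearby solutions need not leave $\bD$ together. We therefore prove that a solution which touches $\partial\bD$ is very likely to cross it by a quantifiable margin within one unit of time. To do so we use a strong feedback to construct many approximate translates of the solution. Each has nearly the law of the solution, and at most one of them can graze the boundary (Lemma \ref{lem:graze}).

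\subsection{Prior and related work}

For diffusions in finite dimensions, the logarithmic asymptotics of exit times are due to Freidlin and Wentzell \cite{FW}, and the exponential law was proved by Day \cite{Day}. Our last step, which derives the exponential law from loss of memory, follows the pathwise approach of \cite{GOV,MOS}. The second of these works uses exponential joining of trajectories and treats an infinite-dimensional example.

Large deviations for SDDEs were studied in \cite{LOO} for additive noise and in \cite{MZ} for multiplicative noise. We use the uniform large deviation principle of \cite{Lip}. Linear Gaussian equations are treated in \cite{AGO}, variational formulas for switching rates are derived in \cite{SBCD}, and exit laws for linear equations with heavy-tailed L\'evy noise are obtained in \cite{HP}.

The gap between $\Vl$ and $\Vu$ also arises for stochastic partial differential equations. There the equality is assumed in \cite{SBD}, and is deduced from conditions on exterior segments or regular boundary points in \cite{CS,GSS}. The sufficiency half of our criterion is in the same spirit. Exit of reaction-diffusion systems from a whole basin of attraction is studied in \cite{SS}.

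Coupling solutions of an SDDE through a linear feedback is an idea of Hairer, Mattingly and Scheutzow \cite{HMS}, and Lemma \ref{lem:track} is a variant of their estimate. Tuning the strength of the feedback and paying for it in relative entropy comes from \cite{KS,BKS}. Exact couplings for noise coefficients without delay appear in \cite{ERS,WY}. Our second counterexample rests on the reconstruction phenomenon found by Scheutzow \cite{Sch}.

\subsection{Outline}

Section \ref{sec:delay} contains the assumptions and Section \ref{sec:main} the main results. Section \ref{sec:V} studies the quasipotential. The logarithmic bounds are proved in Section \ref{sec:bounds}, and the exponential law in Section \ref{sec:exp}. The counterexamples are constructed in Section \ref{sec:counter}.

\subsection{Notation}

We write $|\cdot|$ for the Euclidean and Frobenius norms, and a prime for the transpose of a matrix. A \emph{path} is a continuous function $x:[-\tau,T]\to\R^d$, and $x_t\in\bC$ is given by $x_t(s)=x(t+s)$. The supremum norm of a path or a segment is $\norm\cdot$. The associated distance is $d_T$ for paths and $d_0$ for segments, and $\bB(\bK,r)=\{\phi:d_0(\phi,\bK)<r\}$. The space $\bH\subset\bC$ consists of the absolutely continuous $\psi$ with $\norm\psi_\bH=\norm\psi+\norm{\dot\psi}_{L^2}<\infty$. A \emph{domain} is an open subset of $\bC$, not necessarily connected.

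We always take $\ve\le1$, and we usually drop the superscript $\ve$. The subscript in $\PP_\phi$ and $\EE_\phi$ is the initial condition. The letter $C$ denotes a positive constant that does not depend on $\ve$ and may change from line to line.

\section{Delay differential equations}\label{sec:delay}

\subsection{Small noise stochastic delay differential equation}

Fix $\tau>0$ and an $m$-dimensional Brownian motion $W$. The coefficient $b$ takes values in $\R^d$, and $\sigma$ in the $d\times m$ matrices.

\begin{ass}\label{ass:coef}
There are $L,c_0>0$ such that, for all $\phi,\psi\in\bC$,
\[
|b(\phi)-b(\psi)|+|\sigma(\phi)-\sigma(\psi)|\le L\norm{\phi-\psi},\qquad a(\phi):=\sigma(\phi)\sigma(\phi)'\ge c_0\,\mathrm{Id}.
\]
\end{ass}

Equation \eqref{eq:sdde} then has a unique strong solution, whose segments form a strong Markov process \cite{Moh}. The matrix $\sigma^+=\sigma'a^{-1}$ is a right inverse of $\sigma$ with operator norm at most $c_0^{-1/2}$.

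\subsection{Deterministic delay differential equation}

Let $x^\phi$ solve \eqref{eq:dde} with $x_0^\phi=\phi$, and put $S_t\phi=x^\phi_t$. The map $S_\tau$ is Lipschitz from $\bC$ to $C^1([-\tau,0],\R^d)$. In particular, it sends bounded sets to relatively compact subsets of $\bC$.

\begin{ass}\label{ass:orbit}
The set $\bO\subset\bC$ is compact and is the $\omega$-limit set of a point $\phi^*\in\bO$. It is stable: for each $\delta>0$ there is $\mu>0$ with $S_t\bB(\bO,\mu)\subset\bB(\bO,\delta)$ for all $t\ge0$.
\end{ass}

This covers stable equilibria and periodic orbits, as well as stable quasiperiodic tori and transitive chaotic attractors. It implies that $\bO$ is connected, that $S_t\bO=\bO$, and hence that $\bO$ is compact in $C^1$. The \emph{basin} of $\bO$ is $\bA=\{\phi:d_0(S_t\phi,\bO)\to0\}$. A set is \emph{uniformly attracted} if this convergence is uniform on it.

\begin{remark}\label{rmk:attr}
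By stability and continuity of $S_t$, compact subsets of $\bA$ are uniformly attracted. If $\bA$ contains a neighborhood of $\bO$, then for small $\mu$ the closure of $S_\tau\bB(\bO,\mu)$ is such a subset, so $\bB(\bO,\mu)$ is uniformly attracted.
\end{remark}

Let $\bD$ be a domain with $\bO\subset\bD$ and $\overline\bD\ne\bC$. Define
\[
\bE=\{\phi:S_t\phi\notin\overline\bD\text{ for arbitrarily large }t\},\qquad
\bD^s=\{\phi\in\bA:S_t\phi\in\bD\text{ for all }t\ge0\}.
\]

\begin{ass}\label{ass:dom}
\leavevmode
\begin{itemize}
\item[(a)] $\bD\subset\bA\cup\overline\bE$.
\item[(b)] $\sigma$ is bounded on $\bD$, and there are $T_*,C_*>0$ with $\norm{S_{T_*}\phi}\le\frac12\norm\phi+C_*$ for all $\phi\in\bD$.
\end{itemize}
\end{ass}

Part (b) is automatic for bounded $\bD$. Thus every bounded domain with $\bO\subset\bD\subset\bA$ qualifies, including all the domains of \cite{Lip}. Part (b) also holds for every $\bD$ when $\sigma$ and $\phi\mapsto b(\phi)+\gamma\phi(0)$ are bounded for some $\gamma>0$.

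\section{Main results}\label{sec:main}

\subsection{The rate function and the quasipotential}

For a path $x$ on $[-\tau,T]$, let $I_T(x)$ be the infimum of $\frac12\int_0^T|u|^2dt$ over the controls $u\in L^2([0,T],\R^m)$ such that $x$ is absolutely continuous on $[0,T]$ and $\dot x(t)=b(x_t)+\sigma(x_t)u(t)$. We call $I_T(x)$ the \emph{action} of $x$. When $x$ is absolutely continuous on $[0,T]$,
\[
I_T(x)=\frac12\int_0^T\bigl|a(x_t)^{-1/2}(\dot x(t)-b(x_t))\bigr|^2dt,
\]
and otherwise $I_T(x)=\infty$. The following is \cite[Theorem 3.8]{Lip}, applied to the closed set $\{d_T(\cdot,\Phi)\ge r\}$ and the open set $\{d_T(\cdot,\Psi)<r\}$.

\begin{prop}\label{prop:ldp}
Let $\bK\subset\bC$ be bounded and let $T,c,r>0$.
\begin{itemize}
\item[(a)] With $\Phi=\{x:x_0\in\bK,\ I_T(x)\le c\}$,
\[
\limsup_{\ve\to0}\sup_{\phi\in\bK}\ve\log\PP_\phi(d_T(X,\Phi)\ge r)\le-c.
\]
\item[(b)] If $\Psi$ contains, for each $\phi\in\bK$, a path $x$ with $x_0=\phi$ and $I_T(x)\le c$, then
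\[
\liminf_{\ve\to0}\inf_{\phi\in\bK}\ve\log\PP_\phi(d_T(X,\Psi)<r)\ge-c.
\]
\end{itemize}
\end{prop}

As in \cite{Lip}, set
\begin{gather*}
V(\psi)=\inf\{I_T(x):T>0,\ x_0\in\bO,\ x_T=\psi\},\\
\Vl=\lim_{\eta\to0}\inf\{V(\psi):\psi\in\bB(\bD^c,\eta)\},\qquad \Vu=\inf\{V(\psi):\psi\notin\overline\bD\}.
\end{gather*}

\subsection{Exit time asymptotics}

Call $\psi\in\partial\bD\cap\bH$ \emph{accessible} if it is a limit of points of $\bH\setminus\overline\bD$ in the norm of $\bH$. This property does not involve the coefficients.

\begin{theorem}\label{thm:bounds}
Suppose Assumptions \ref{ass:coef}, \ref{ass:orbit} and \ref{ass:dom} hold.
\begin{itemize}
\item[(a)] $0<\Vl=\min_{\partial\bD}V\le\Vu<\infty$.
\item[(b)] $\Vl=\Vu$ if and only if some minimizer of $V$ on $\partial\bD$ is accessible. Equality holds in particular when $\partial\bD\subset\overline\bE$.
\item[(c)] For $\phi\in\bD^s$ and $\alpha>0$, we have $\PP_\phi(e^{(\Vl-\alpha)/\ve}<\rho<e^{(\Vu+\alpha)/\ve})\to1$ and
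\[
\Vl\le\liminf_{\ve\to0}\ve\log\EE_\phi\rho\le\limsup_{\ve\to0}\ve\log\EE_\phi\rho\le\Vu.
\]
\end{itemize}
\end{theorem}

\begin{definition}\label{def:tame}
A domain $\bD$ is \emph{Lipschitz} if for each $\psi\in\partial\bD$ there are $g\in\bC$ and $r>0$ such that
\[
\phi+h\tilde g\notin\bD\quad\text{whenever }\phi\in\bB(\psi,r)\setminus\bD,\ \tilde g\in\bB(g,r),\ 0<h<r.
\]
A \emph{tube} is a set $\bB(\bK,\delta)$, where $\delta>0$ and $\bK$ is a nonempty compact subset of $C^1([-\tau,0],\R^d)$. A domain is \emph{tame} if it is a finite intersection of Lipschitz domains and tubes.
\end{definition}

The first condition says that $\bD^c$ is epi-Lipschitz in the sense of \cite{Roc}. No uniformity in $\psi$ is required.

\begin{example}\label{ex:tame}
The following domains are tame.
\begin{itemize}
\item[(i)] The neighborhood $\bB(\bO,\delta)$, for every $\delta>0$.
\item[(ii)] Every convex domain. If $\bB(z,2r)\subset\bD$, take $g=\psi-z$. Then $\phi$ lies between $\phi-\tilde g\in\bD$ and $\phi+h\tilde g$.
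\item[(iii)] The set $\{F<0\}$, where $F$ is $C^1$ with nonzero derivative on $\{F=0\}$. Take $g$ with $DF(\psi)g>0$.
\item[(iv)] The complement of $\overline{\bB(\bK,\delta)}$, for compact $\bK\subset\bC$. By splitting $\bK$ we may assume that its diameter is at most $\delta/2$. Take $z\in\bK$, $g=z-\psi$ and $r=1\wedge(\delta/4)$. Then $\phi$ and $\phi+\tilde g$ lie in a common closed ball of radius $\delta$ centered in $\bK$.
\end{itemize}
\end{example}

The following is our main result.

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{ass:coef}, \ref{ass:orbit} and \ref{ass:dom} hold, and let $\phi\in\bD^s$. If $\bD$ is tame, then
\begin{equation}\label{eq:arrh}
\lim_{\ve\to0}\ve\log\EE_\phi\rho=\Vl=\Vu=\min_{\partial\bD}V,
\end{equation}
and
\begin{equation}\label{eq:explaw}
\lim_{\ve\to0}\frac{\EE_\phi\rho}{\EE_{\phi^*}\rho}=1,\qquad
\lim_{\ve\to0}\PP_\phi(\rho>t\,\EE_\phi\rho)=e^{-t}\quad\text{for all }t\ge0.
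\end{equation}
If $\sigma(\psi)$ depends only on $\psi(0)$, then \eqref{eq:explaw} holds whether or not $\bD$ is tame.
\end{theorem}

\begin{example}
Suppose that $\bO$ and a disjoint compact set $\bO_1$ are asymptotically stable, with basins $\bA$ and $\bA_1$. Suppose also that $\bC=\bA\cup\overline{\bA_1}$ and that Assumption \ref{ass:dom}(b) holds on all of $\bC$. For $\bD=\bA$ we have $\bA_1\subset\bE$, so Theorem \ref{thm:bounds} gives \eqref{eq:arrh} for the exit from the whole basin, however rough its boundary. For $\bD=\bC\setminus\overline{\bB(\bO_1,\delta)}$ with $\delta$ small, Theorem \ref{thm:main} gives both \eqref{eq:arrh} and \eqref{eq:explaw} for the switching time between the attractors.
\end{example}

\subsection{Sharpness}

Tameness cannot be replaced by topological regularity.

\begin{theorem}\label{thm:counter}
Suppose Assumptions \ref{ass:coef} and \ref{ass:orbit} hold and $\bA$ contains a neighborhood of $\bO$.
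\begin{itemize}
\item[(a)] There is a bounded connected domain $\bD\supset\bO$, equal to the interior of its closure and with $\bB(\bD,\eta_0)$ uniformly attracted for some $\eta_0>0$, such that
\[
\liminf_{\ve\to0}\ve\log\EE_{\phi^*}\rho=\Vl<\Vu=\limsup_{\ve\to0}\ve\log\EE_{\phi^*}\rho.
\]
\item[(b)] Let $d=m=\tau=1$, $b(\phi)=-\phi(0)$, $\sigma(\phi)=2+\tanh\phi(-1)$ and $\bO=\{0\}$. Then $\bD$ can be chosen so that, in addition, $\rho^{\ve_n}/\EE_0\rho^{\ve_n}\to1$ in $\PP_0$-probability along a sequence $\ve_n\to0$.
\end{itemize}
\end{theorem}

Assumptions \ref{ass:coef}, \ref{ass:orbit} and \ref{ass:dom} are in force throughout Sections \ref{sec:V}--\ref{sec:exp}.

\section{Properties of the quasipotential}\label{sec:V}

\subsection{Basic properties}

The action is additive under concatenation, so $V(x_T)\le V(x_0)+I_T(x)$. Since $S_t\bO=\bO$, a path starting in $\bO$ can be preceded by an arbitrarily long stretch in $\bO$ at no cost. Thus $V=0$ on $\bO$, and we may take $T\ge3\tau$ in the definition of $V$.

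\begin{lemma}\label{lem:pert}
Let $I_T(x)<\infty$. Let $g$ be a path that is absolutely continuous on $[0,T]$, with $g_t=0$ for all $t$ outside an interval of length $2\tau$. Then, with $C$ independent of $T$, $x$ and $g$,
\[
\sqrt{I_T(x+g)}\le\sqrt{I_T(x)}+C\norm{\dot g}_{L^2[0,T]}+C\bigl(1+\sqrt{I_T(x)}\bigr)\norm g.
\]
\end{lemma}

\begin{proof}
If $u$ is a control for $x$, then
\[
u+\sigma^+(y_t)\bigl[\dot g+b(x_t)-b(y_t)+(\sigma(x_t)-\sigma(y_t))u\bigr]
\]
is a control for $y=x+g$. It differs from $u$ by at most $C(|\dot g(t)|+(1+|u(t)|)\norm{g_t})$. Take $L^2$ norms.
\end{proof}

Given a path $x$ and $\phi\in\bC$ with $\norm{\phi-x_0}\le r$, let $g_0=\phi-x_0$ and $g(t)=(1-t/\tau)^+g(0)$ for $t\ge0$. We call $y=x+g$ the \emph{splice} of $\phi$ onto $x$. It satisfies $y_0=\phi$, $\norm{y-x}\le r$, $y_t=x_t$ for $t\ge2\tau$, and
\begin{equation}\label{eq:splice}
\sqrt{I_T(y)}\le\sqrt{I_T(x)}+Cr\bigl(1+\sqrt{I_T(x)}\bigr).
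\end{equation}
If $x$ solves the DDE, then $\int_0^T|\dot y-b(y_t)|^2dt\le Cr^2$.

\begin{lemma}\label{lem:cont}
The function $V$ is finite exactly on $\bH$, and it is continuous for the norm of $\bH$. Moreover, $V\ge\Vu$ on $\overline\bE$.
\end{lemma}

\begin{proof}
A path of finite action with $T\ge3\tau$ ends in $\bH$. To add $g\in\bH$ to its last segment, extend $g$ linearly to zero over the preceding interval of length $\tau$. Lemma \ref{lem:pert} gives
\[
\sqrt{V(\psi+g)}\le\sqrt{V(\psi)}+C\bigl(1+\sqrt{V(\psi)}\bigr)\norm g_\bH.
\]
Since $V(\phi^*)=0$, the first two assertions follow. Now let $\psi_n\in\bE$ converge to $\psi$ in $\bC$. As $V$ does not increase along solutions of the DDE, $V(S_\tau\psi_n)\ge\Vu$. Also $S_\tau\psi_n\to S_\tau\psi$ in $\bH$. Hence $V(\psi)\ge V(S_\tau\psi)\ge\Vu$.
\end{proof}

We record two pathwise estimates. Suppose that $x_0=\phi$ and $x(t)=x(0)+\int_0^tb(x_s)ds+M(t)$ on $[0,T]$, with $M$ continuous. Gronwall's inequality gives
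\begin{equation}\label{eq:gron}
d_T(x,x^\phi)\le e^{LT}\sup_{t\le T}|M(t)|.
\end{equation}
Suppose also that $x_t\in\bB(\bD,1)$ for $t\le T$, and let $\xi_j$ be the oscillation of $M(\cdot\wedge T)$ on $[jT_*,(j+1)T_*]$. By Lipschitz continuity, Assumption \ref{ass:dom}(b) extends to $\bB(\bD,1)$ with larger constants. Hence
\begin{equation}\label{eq:onestep}
\norm{x_{(j+1)T_*}}\le\tfrac12\norm{x_{jT_*}}+C(1+\xi_j)\qquad\text{if }(j+1)T_*\le T.
\end{equation}
Iterating, and using \eqref{eq:gron} on the last interval, we obtain
\begin{equation}\label{eq:apriori}
\norm{x_t}\le C\Bigl(1+\norm\phi+\sum_{j=0}^k2^{j-k}\xi_j\Bigr),\qquad t\le T,\quad k=\lfloor t/T_*\rfloor,
\end{equation}
where $C$ does not depend on $T$.

\subsection{Compactness and the criterion for equality}

\begin{lemma}\label{lem:compact}
Let $x^n$ be paths that start in $\bO$, have all their segments in $\bB(\bD,1)$, and have actions converging to $v<\infty$. Along a subsequence, their last segments $\psi_n$ converge in $\bC$ to some $\psi$ with $V(\psi)\le v$. If $V(\psi)=v$, the convergence holds in $\bH$.
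\end{lemma}

\begin{proof}
Take the durations to be at least $3\tau$, and shift time so that every path ends at time $0$. Since $\sigma$ is bounded on $\bB(\bD,1)$, \eqref{eq:apriori} shows that the paths are uniformly bounded. Their derivatives are then bounded in $L^2[-2\tau,0]$. Along a subsequence, $x^n\to z$ uniformly on $[-2\tau,0]$ and $\dot x^n\to\dot z$ weakly. Put $\psi=z_0$. The functions
\[
w_n(t)=a(x^n_t)^{-1/2}(\dot x^n(t)-b(x^n_t)),\qquad t\in[-\tau,0],
\]
converge weakly in $L^2$ to the analogous function $w$ for $z$. We may assume that $\frac12\norm{w_n}_{L^2}^2$ converges, and its limit $v_1$ is at least $\frac12\norm w_{L^2}^2$.

Let $g^n$ equal $\psi-\psi_n$ on $[-\tau,0]$, be linear on $[-2\tau,-\tau]$, and vanish up to time $-2\tau$. The path $x^n+g^n$ leads from $\bO$ to $\psi$. By Lemma \ref{lem:pert}, its action up to time $-\tau$ is at most $v-v_1+o(1)$. On $[-\tau,0]$ its derivative is $\dot z$ and its segments converge uniformly to those of $z$, so its action there tends to $\frac12\norm w^2_{L^2}$. Therefore
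\[
V(\psi)\le v-v_1+\tfrac12\norm w_{L^2}^2\le v.
\]
If $V(\psi)=v$, then $\norm{w_n}_{L^2}\to\norm w_{L^2}$. Hence $w_n\to w$ strongly, and so $\dot\psi_n\to\dot\psi$ in $L^2$.
\end{proof}

\begin{lemma}\label{lem:level}
For $0\le c<\Vl$, the set $\bL_c=\{V\le c\}$ is a compact subset of $\bD\cap\bA$.
\end{lemma}

\begin{proof}
A path from $\bO$ with action less than $\Vl$ stays in $\bD$. Thus $\bL_c\subset\bD$, and compactness follows from Lemma \ref{lem:compact}. Since $\Vl\le\Vu$, Lemma \ref{lem:cont} shows that $\bL_c$ is disjoint from $\overline\bE$. Hence $\bL_c\subset\bA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}(a) and (b)]
Since $\bH$ is dense in $\bC$, we have $\Vu<\infty$. Clearly $\Vl\le\inf_{\partial\bD}V$. Take paths from $\bO$ to $\bB(\bD^c,1/n)$ with action at most $\Vl+1/n$, and stop them when the distance to $\bD^c$ first equals $1/n$. Lemma \ref{lem:compact} yields $\psi\in\partial\bD$ with $V(\psi)\le\Vl$.

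To see that $\Vl>0$, choose $0<\mu\le\delta$ such that $\bB(\bO,3\delta)\subset\bD$ and $S_t\bB(\bO,\mu)\subset\bB(\bO,\delta)$ for all $t$. The open set $\bB(\bO,\mu)$ is disjoint from $\bE$, so it lies in $\bA$. By Remark \ref{rmk:attr}, after decreasing $\mu$ there is $T$ with $S_T\bB(\bO,\mu)\subset\bB(\bO,\mu/2)$. By \eqref{eq:gron}, applied up to the exit from $\bD$, there is $\beta>0$ such that a path from $\phi\in\bB(\bO,\mu)$ with action at most $\beta$ stays within $\mu/2$ of $x^\phi$ up to time $T$. By iteration, paths from $\bO$ with action at most $\beta$ never leave $\bB(\bO,2\delta)$. Thus $\Vl\ge\beta$.

If a minimizer is accessible or belongs to $\overline\bE$, then $\Vu\le\Vl$ by Lemma \ref{lem:cont}. Conversely, suppose $\Vl=\Vu$. Take paths from $\bO$ to the complement of $\overline\bD$ with actions tending to $\Vu$, and stop the $n$th path if its distance to $\bD$ reaches $1/n$. The paths still end outside $\overline\bD$, so their actions still tend to $\Vu$. The limit $\psi$ given by Lemma \ref{lem:compact} lies in $\partial\bD$. Hence $V(\psi)=\Vu$ and the convergence is in $\bH$, so $\psi$ is an accessible minimizer.
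\end{proof}

\subsection{Boundary points of tame domains}

\begin{definition}\label{def:exposed}
Let $\kappa>0$. A point $\psi\in\bC$ is \emph{$\kappa$-exposed} for $\bD$ if there is $g\in\bC$, with $\norm g\le1$ and Lipschitz constant at most $1/\kappa$, such that $d_0(\psi+hg,\bD)\ge\kappa h$ for $0\le h\le\kappa$.
\end{definition}

This property persists when $\kappa$ or $\bD$ is made smaller. The $\kappa$-exposed points form a closed set, by the Arzel\`a--Ascoli theorem.

\begin{remark}\label{rmk:lip}
In Definition \ref{def:tame} we may replace $g$ by a nearby Lipschitz function and rescale it. Thus each boundary point of a Lipschitz domain has a neighborhood in which all boundary points are $\kappa$-exposed, with a common $\kappa>0$.
\end{remark}

For a tube, the distance to all the nearest points of $\bK$ must be increased simultaneously. We achieve this with a rapid oscillation.

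\begin{lemma}\label{lem:access}
If $\bD$ is tame, every $\psi\in\partial\bD\cap\bH$ is accessible. Consequently $\Vl=\Vu$.
\end{lemma}

\begin{proof}
A boundary point of a finite intersection lies on the boundary of one of its members. Remark \ref{rmk:lip} handles Lipschitz domains, so let $\bD=\bB(\bK,\delta)$ be a tube.

Fix $\alpha\in(0,1)$ and $\chi\in C^1$ with $\norm{\dot\psi-\dot\chi}_{L^2}\le\alpha$. Let $\Lambda=\sup_{y\in\bK}\norm{\dot\chi-\dot y}$. Choose $\ell\in(0,\tau/4)$ so that $4\ell\Lambda^2\le\alpha^2$ and each $\dot\chi-\dot y$, $y\in\bK$, varies by at most $\alpha$ on intervals of length $\ell$. Let $J$ be the set of points of $[-\tau,0]$ within $2\ell$ of an endpoint, and put
\[
p=\alpha+|\dot\psi-\dot\chi|+\Lambda1_J,\qquad h=\alpha\ell.
\]
Let $\Gamma:\R\to\R^d$ be a fixed Lipschitz $1$-periodic curve through the points $\pm2\sqrt d\,e_i$, where $e_1,\dots,e_d$ is the standard basis. Then $\max\langle e,\Gamma\rangle\ge2$ for every unit vector $e$. Define
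\[
g(s)=h\,\Gamma\Bigl(h^{-1}\int_{-\tau}^sp(u)\,du\Bigr).
\]
Since $|\dot g|\le Cp$, we have $\norm g_\bH\le C\alpha$, with $C$ depending only on $d$ and $\tau$.

Given $y\in\bK$, choose $s$ and a unit vector $e$ such that $f=\langle e,\psi-y\rangle$ satisfies $f(s)=\norm{\psi-y}\ge\delta$. We select an interval $I$ with endpoint $s$ and $\int_Ip=h$; its length is at most $\ell$. If $s$ is within $\ell$ of an endpoint of $[-\tau,0]$, let $I$ point away from that endpoint, so that $|\dot f|\le p$ on $I$. Otherwise, let $I$ point to the right if $\langle e,\dot\chi(s)-\dot y(s)\rangle\ge0$, and to the left if not. Then $\dot f\ge-p$ on $I$ in the first case, and $\dot f\le p$ in the second. In every case $f\ge\delta-h$ on $I$.

The argument of $\Gamma$ runs through a full period on $I$, so $\langle e,g\rangle\ge2h$ somewhere on $I$. Thus $\norm{\psi+g-y}\ge\delta+h$ for all $y\in\bK$, and $\psi+g\notin\overline\bD$. Let $\alpha\to0$.
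\end{proof}

\section{Exit time asymptotics}\label{sec:bounds}

In this section we prove Theorem \ref{thm:bounds}(c). Together with Lemma \ref{lem:access}, it gives \eqref{eq:arrh}.

\subsection{Preliminary estimates}

\begin{lemma}\label{lem:moment}
There are $C,R_0>0$ such that the following hold.
\begin{itemize}
\item[(a)] $\EE_\phi[\norm{X_t};\rho>t]\le C(1+\norm\phi)$ for all $\phi\in\bD$ and $t\ge0$.
\item[(b)] For bounded $\bK\subset\bD$ and $K>0$, there is $R$ such that $\PP_\phi(\sup_{t\le\rho\wedge e^{K/\ve}}\norm{X_t}>R)\to0$ uniformly in $\phi\in\bK$.
\item[(c)] Let $\theta$ be the hitting time of a closed set containing $\bD^c$. If $\PP_\phi(\theta\le T)\ge p>0$ whenever $\norm\phi\le R_0$, then $\EE_\phi\theta\le C\norm\phi+(T+C)/p$ for all $\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply \eqref{eq:apriori} up to time $\rho$, with $M(t)=\sqrt\ve\int_0^{t\wedge\rho}\sigma(X_s)dW(s)$. Since $\sigma$ is bounded on $\bD$, the conditional probability of $\{\xi_j\ge r\}$ given the past at time $jT_*$ is at most $Ce^{-r^2/(C\ve)}$. This gives (a), and a union bound over $j$ gives (b).

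Let $G_j=\norm{X_{jT_*}}1_{\{\rho>jT_*\}}$. By \eqref{eq:onestep}, the conditional mean of $G_{j+1}$ is at most $\frac12G_j+C$. This is at most $G_j-1$ when $G_j>R_0:=2C+2$. Hence the first $j$ with $G_j\le R_0$ has mean at most $\norm\phi$. Writing $U_n=\sup_{\norm\phi\le R_0}\EE_\phi(\theta\wedge n)$, we get
\[
\EE_\phi(\theta\wedge n)\le T_*\norm\phi+U_n.
\]
The Markov property at time $T$ and (a) now give $U_n\le T+C+(1-p)U_n$. Let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:reach}
Let $\bK\subset\bD$ be bounded, $\psi\in\bO$ and $\alpha>0$. There are $T,r>0$ and a bounded family of paths on $[-\tau,T]$ with the following property. For each $\phi\in\bK$, the family contains a path $y$ such that $y_0=\phi$,
\[
\int_0^T|\dot y(t)-b(y_t)|^2dt\le\alpha,
\]
and, for some $t\le T$, either $y_t=\psi$ or $d_0(y_t,\bD)\ge r$.
\end{lemma}

\begin{proof}
Let $\mu>0$. The sets $\bA$ and $\bE$ are forward invariant, so the relatively compact set $S_\tau\bK$ lies in the closure of $\bA\cup\bE$. Cover it by finitely many balls of radius $\mu$ with centers in $\bA\cup\bE$. Starting from $\phi$, follow the DDE for time $\tau$, and then splice onto the solution issued from a suitable center. After each splice we wait for a time of at least $2\tau$.

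If the center is in $\bE$, follow its solution until it is outside $\overline\bD$. If the center is in $\bA$, follow its solution until it is within $\mu$ of some $S_s\phi^*$, and splice onto the solution from that point. Follow this one until it is within $\mu$ of a point $\tilde\psi\in\bO$ with $S_{2\tau}\tilde\psi=\psi$, and splice onto $x^{\tilde\psi}$.

The splices contribute at most $C\mu^2$ to the integral, which is at most $\alpha$ for small $\mu$. There are finitely many centers, so $T$, $r$ and the bound on the paths can be chosen uniformly. Continue each path by the DDE up to time $T$.
\end{proof}

\subsection{Exit time upper bound}

\begin{lemma}\label{lem:upper}
For bounded $\bK\subset\bD$, we have $\limsup_{\ve\to0}\sup_{\phi\in\bK}\ve\log\EE_\phi\rho\le\Vu$.
\end{lemma}

\begin{proof}
Fix $\alpha>0$ and a path from some $\psi\in\bO$ to the complement of $\overline\bD$ with action at most $\Vu+\alpha$. Apply Lemma \ref{lem:reach} to $\{\phi\in\bD:\norm\phi\le R_0\}$, and continue along the fixed path if $\psi$ is reached. Every such $\phi$ is then the start of a path with action at most $\Vu+C\alpha$ that reaches a fixed positive distance from $\bD$ within a fixed time $T$. Here $C$ depends only on $c_0$. By Proposition \ref{prop:ldp}(b), $\PP_\phi(\rho\le T)\ge e^{-(\Vu+(C+1)\alpha)/\ve}$ for these $\phi$ and small $\ve$. Apply Lemma \ref{lem:moment}(c) and let $\alpha\to0$.
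\end{proof}

\subsection{Exit time lower bound}

\begin{lemma}\label{lem:lower}
For $0<c<\Vl$ there is $\mu>0$ such that $\PP_\phi(\rho\le e^{c/\ve})\to0$ uniformly in $\phi\in\bB(\bO,\mu)$. The convergence also holds for each $\phi\in\bD^s$.
\end{lemma}

\begin{proof}
Fix $c<c_1<c_2<\Vl$ and put $\bL=\bL_{c_2}$. By Lemma \ref{lem:level}, $\bB(\bL,2\mu)\subset\bD$ for small $\mu$. Consider a path $x$, of any duration, with $x_0\in\bB(\bO,\mu)$ and action at most $c_1$. Let $y$ be the splice onto $x$ of a point of $\bO$ nearest to $x_0$. By \eqref{eq:splice}, we can fix $\mu$ so small that $y$ always has action at most $c_2$. Then $y$ stays in $\bL$, and $x$ stays within $\mu$ of $\bL$.

By Remark \ref{rmk:attr}, there is $T_1\ge1\vee2\tau$ with $S_{T_1}\bL\subset\bB(\bO,\mu/4)$. By \eqref{eq:gron}, there is $\beta>0$ such that every path in $\bL$ of duration $T_1$ and action at most $\beta$ ends in $\bB(\bO,\mu/2)$. Fix an integer $n>c_2/\beta$. If $x$ has duration $nT_1$, it follows that $x_{kT_1}=y_{kT_1}\in\bB(\bO,\mu/2)$ for some $1\le k\le n$.

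Now apply Proposition \ref{prop:ldp}(a) with $r=\mu/2$. Outside an event of probability at most $e^{-(c_1-o(1))/\ve}$, a solution started in $\bB(\bO,\mu)$ is back in that set at one of the times $T_1,\dots,nT_1$, without having left $\bD$. Each return takes time at least $1$. By the strong Markov property,
\[
\PP_\phi(\rho\le e^{c/\ve})\le(e^{c/\ve}+1)\,e^{-(c_1-o(1))/\ve}\to0.
\]
For $\phi\in\bD^s$, the solution converges in probability to $x^\phi$ on bounded intervals. It therefore reaches $\bB(\bO,\mu)$ before time $\rho$ with probability tending to one.
\end{proof}

Theorem \ref{thm:bounds}(c) follows from Lemmas \ref{lem:upper} and \ref{lem:lower} and Markov's inequality.

\section{Exponential exit law}\label{sec:exp}

We show that the solution approximately regenerates when it visits the set
\[
\bN_\ve=\{\phi:\norm{\phi-\phi^*}\le r_\ve\},\qquad r_\ve=\ve^{17/32}=o(\sqrt\ve).
\]

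\subsection{Controlled solutions}

The first lemma is standard; compare \cite{BKS}.

\begin{lemma}\label{lem:entropy}
Let $T\le\infty$ and let $f$ be progressively measurable. Suppose that $Y_0=\phi$ and, up to time $T$,
\begin{equation}\label{eq:Y}
dY(t)=(b(Y_t)+f(t))\,dt+\sqrt\ve\,\sigma(Y_t)\,dW(t).
\end{equation}
Put $\mathcal H=(2c_0\ve)^{-1}\EE\int_0^T|f|^2dt$. For every Borel set $A$ of paths,
\[
|\PP(Y\in A)-\PP_\phi(X\in A)|\le\sqrt{\mathcal H}.
\]
If $\PP(Y\in A)\ge\frac12$, then $\PP_\phi(X\in A)\ge\frac14e^{-2\mathcal H}$.
\end{lemma}

\begin{proof}
Suppose first that $\int_0^T|f|^2dt$ is bounded. Girsanov's theorem gives a measure under which $W+\ve^{-1/2}\int_0^\cdot\sigma^+(Y_t)f(t)dt$ is a Brownian motion, so that $Y$ solves \eqref{eq:sdde}. The relative entropy of $\PP$ with respect to this measure is at most $\mathcal H$. Hence so is the relative entropy of the law of $Y$ with respect to that of $X$. In general, switch $f$ off when $\int_0^t|f|^2$ reaches $n$, and use lower semicontinuity of the entropy. The conclusions follow from Pinsker's inequality and from the entropy inequality $\PP(Y\in A)\log(1/\PP_\phi(X\in A))\le\mathcal H+\log2$.
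\end{proof}

\begin{lemma}\label{lem:track}
For each $T>0$ there are $C,\lambda_0\ge1$ with the following property. Let $\lambda\ge\lambda_0$ and $h\ge0$. Suppose that $Z$ is continuous and adapted, $\EE\norm{Z_0}^4<\infty$, and
\[
dZ(t)=(-\lambda Z(t)+\beta(t))\,dt+\gamma(t)\,dW(t),\qquad|\beta(t)|+|\gamma(t)|\le L(\norm{Z_t}+h).
\]
Then
\[
\EE\sup_{0\le t\le T}|Z(t)-e^{-\lambda t}Z(0)|^4\le C\lambda^{-1}\bigl(h^4+\EE\norm{Z_0}^4\bigr).
\]
\end{lemma}

\begin{proof}
All fourth moments below are finite, by the usual Gronwall argument. Let $N(t)=\int_0^te^{-\lambda(t-s)}\gamma\,dW$ and $Q=\EE\int_0^T|N|^2|\gamma|^2dt$. It\^o's formula gives
\[
d|N|^4\le(-4\lambda|N|^4+6|N|^2|\gamma|^2)\,dt+4|N|^2N'\gamma\,dW.
\]
Thus $4\lambda\EE\int_0^T|N|^4dt\le6Q$, and the Cauchy--Schwarz inequality yields $Q\le2\lambda^{-1}\EE\int_0^T|\gamma|^4dt$. By the Burkholder--Davis--Gundy inequality,
\[
\EE\sup|N|^4\le6Q+C\bigl(Q\,\EE\sup|N|^4\bigr)^{1/2},
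\]
so $\EE\sup|N|^4\le CQ$. The contribution of $\beta$ to $Z$ is at most $\lambda^{-1}\sup|\beta|$. Hence the quantity $\Delta$ to be estimated satisfies $\Delta\le C\lambda^{-1}(\Delta+h^4+\EE\norm{Z_0}^4)$. For large $\lambda$ the first term on the right can be absorbed.
\end{proof}

\begin{lemma}\label{lem:return}
Let $\theta$ be the hitting time of $\bN_\ve\cup\bD^c$, and let $s_\ve=e^{\Vl/(4\ve)}$. For small $\ve$, we have $\EE_\phi\theta\le(1+\norm\phi)s_\ve$ for all $\phi\in\bD$.
\end{lemma}

\begin{proof}
Let $\phi\in\bD$ with $\norm\phi\le R_0$, and take $y$ from Lemma \ref{lem:reach} with $\psi=\phi^*$. Solve \eqref{eq:Y} with
\[
f=\dot y-b(y_t)-\lambda Z,\qquad Z=Y-y,\qquad\lambda=\ve^{-1/4}.
\]
Lemma \ref{lem:track}, with $h=C\sqrt\ve$, gives $\EE\norm Z^4\le C\ve^{9/4}=o(r_\ve^4)$. Also $\mathcal H\le\alpha/(c_0\ve)+C\ve^{-1/2}$. By Lemma \ref{lem:entropy}, for small $\ve$ and uniformly in such $\phi$,
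\[
\PP_\phi(\theta\le T)\ge\PP_\phi(d_T(X,y)\le r_\ve)\ge e^{-3\alpha/(c_0\ve)}.
\]
Choose $\alpha<c_0\Vl/12$ and apply Lemma \ref{lem:moment}(c).
\end{proof}

\subsection{The solution does not graze the boundary}

\begin{lemma}\label{lem:graze}
Let $J=[2\tau,2\tau+1]$. There is $C$ such that, for all $\phi\in\bC$, $\eta\in(0,1]$ and $0<\kappa\le1\wedge\tau$,
\[
\PP_\phi\Bigl(X_t\text{ is $\kappa$-exposed for some }t\in J,\ \sup_{t\in J}d_0(X_t,\bD)\le\eta\Bigr)\le\ve^{-1/2}e^{C\kappa^{-3}}\eta^{1/7}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the set of paths on $[-\tau,2\tau+1]$ that vanish on $[-\tau,0]$, are bounded by $1$, and have Lipschitz constant at most $1/\kappa$. For $t\in J$, any direction $g$ in Definition \ref{def:exposed} equals $G_t$ for some $G\in\mathcal G$. Rounding values on a time grid of mesh of order $\kappa^2$ shows that $\mathcal G$ contains a $\kappa/4$-net with at most $e^{C\kappa^{-3}}$ elements.

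For $G$ in this net, let $A_G$ be the closed set of paths $x$ such that $\sup_{t\in J}d_0(x_t,\bD)\le\eta$ and, for some $t\in J$,
\[
d_0(x_t+hG_t,\bD)\ge\tfrac34\kappa h\qquad\text{for all }0\le h\le\kappa.
\]
These sets cover the event in the statement. We fix $G$ and estimate $\PP_\phi(X\in A_G)$.

Put $n=\lfloor\eta^{-1/7}\rfloor$, $\lambda=n^5$ and $h_0=4\eta/\kappa$. If $n\kappa$ is below a fixed constant, the lemma is trivial for large $C$. So we may assume that $\lambda\ge\lambda_0$ and $nh_0\le\kappa$. For $1\le j\le n$, let $Y^j$ solve \eqref{eq:Y} with
\[
f=jh_0\dot G-\lambda Z^j,\qquad Z^j=Y^j-X-jh_0G.
\]
Lemma \ref{lem:track}, with $h=nh_0$, gives $\EE\norm{Z^j}^4\le C\lambda^{-1}(nh_0)^4$. Together with Lemma \ref{lem:entropy}, this yields
\begin{gather*}
\PP(\norm{Z^j}\ge\eta)\le C\kappa^{-4}n^{-1},\\
|\PP(Y^j\in A_G)-\PP_\phi(X\in A_G)|\le C\ve^{-1/2}nh_0(\kappa^{-1}+\lambda)\le C\ve^{-1/2}\kappa^{-2}n^{-1}.
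\end{gather*}
The $n$ events $\{Y^j\in A_G,\ \norm{Z^j}<\eta\}$ are disjoint. Indeed, if two of them occurred, with indices $i<j$, then for some $t\in J$
\[
d_0(Y^j_t,\bD)>d_0\bigl(Y^i_t+(j-i)h_0G_t,\bD\bigr)-2\eta\ge\tfrac34\kappa h_0-2\eta=\eta,
\]
contradicting $Y^j\in A_G$. So one of these events has probability at most $1/n$, and $\PP_\phi(X\in A_G)\le C\ve^{-1/2}\kappa^{-4}n^{-1}$. Sum over the net.
\end{proof}

We do not assume that all boundary points of a tube are exposed. Instead we show that the roughness of the solution makes its exit point exposed.

\begin{lemma}\label{lem:exposed}
If $\bD$ is tame, then $\PP_\phi(X_\rho\text{ is $\ve^{12}$-exposed})\to1$ uniformly in $\phi\in\bN_\ve$.
\end{lemma}

\begin{proof}
Let $K=\Vu+1$. By Lemmas \ref{lem:moment}(b), \ref{lem:upper} and \ref{lem:lower}, there is $R$ such that the event
\[
\Bigl\{2\tau\le\rho\le e^{K/\ve},\ \sup_{t\le\rho}\norm{X_t}\le R\Bigr\}
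\]
has probability tending to one, uniformly on $\bN_\ve$. We work on this event. The point $X_\rho$ lies on the boundary of one of the finitely many sets $\bD_i$ whose intersection is $\bD$.

\emph{Case 1: $\bD_i$ is Lipschitz.} Let $\bQ$ be the closure of
\[
\{x_t:\tau\le t\le\tau+1,\ \norm{x_0}\le R,\ I_{\tau+1}(x)\le K+1\}.
\]
The displayed set is bounded in $\bH$ by Gronwall's inequality, so $\bQ$ is compact in $\bC$. By Remark \ref{rmk:lip} and compactness, there are $\kappa,r>0$ such that every point of $\partial\bD_i\cap\bB(\bQ,r)$ is $\kappa$-exposed. Apply Proposition \ref{prop:ldp}(a) at each integer time $j\le e^{K/\ve}$ at which $\norm{X_j}\le R$. It shows that $X_\rho\in\bB(\bQ,r)$ outside an event of probability at most $e^{-(1-o(1))/\ve}$.

\emph{Case 2: $\bD_i=\bB(\bK,\delta)$ is a tube.} Let $\Lambda$ be a common Lipschitz constant for the elements of $\bK$, and put $\ell=\ve^3$. We claim that, with probability tending to one, $\psi=X_\rho$ has these two properties:
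\begin{itemize}
\item[(i)] for every unit vector $e$, the oscillation of $\langle e,\psi\rangle$ on every interval of length $\ell$ is at least $2d(3+2\Lambda)\ell$;
\item[(ii)] $|\psi(s)-\psi(u)|\le\ell$ whenever $|s-u|\le\ell^3$.
\end{itemize}
Both $X$ and its drift are bounded up to time $\rho$. Suppose (i) fails. Then the martingale $\sqrt\ve\int e'\sigma(X_t)dW$ oscillates by at most $C\ell$ on some interval of a fixed time grid of mesh $\ell/2$, for some $e$ in a fixed $\ell$-net of the unit sphere. Its quadratic variation on that interval is at least $c_0\ve\ell/2$. By a time change and the Brownian small ball estimate, this has probability at most $2e^{-\ve/(C\ell)}=2e^{-\ve^{-2}/C}$ for each interval and each $e$.

If (ii) fails and $\ve$ is small, the martingale part of $X(\cdot\wedge\rho)$ oscillates by at least $\ell/4$ on some interval of a grid of mesh $\ell^3$. For each interval this has probability at most $Ce^{-1/(C\ve\ell)}$. In both cases the number of choices is at most $\ve^{-C}e^{K/\ve}$ for small $\ve$, and the claim follows.

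It remains to show that, for small $\ell$, any $\psi$ satisfying $d_0(\psi,\bK)=\delta$, (i) and (ii) is $\ell^4$-exposed. By John's ellipsoid theorem, a compact convex subset of $\R^d$ of width at least $w$ in every direction contains a ball of radius $w/(2d)$. For $s\in[-\tau,0]$, choose an interval $I\ni s$ of length $\ell$. By (i), the convex hull of $\psi(I)$ contains a ball of radius $(3+2\Lambda)\ell$, whose center we call $z(s)$.

Say that $y\in\bK$ is \emph{near} if $\norm{\psi-y}\le\delta+\ell$. For such $y$, the convex hull of $\psi(I)$ lies in the closed ball of radius $\delta+(1+\Lambda)\ell$ about $y(s)$. Therefore
\[
|z(s)-y(s)|\le\delta-(2+\Lambda)\ell.
\]
Let $g$ be the piecewise linear interpolation of $\psi-z$ on a uniform grid with mesh between $\ell^3/2$ and $\ell^3$. The last display, (ii) and the Lipschitz bound on $y$ give $\norm{\psi-g-y}\le\delta-\ell$ for every near $y$. In particular $\norm g\le2\delta$, and $g$ has Lipschitz constant at most $8\delta\ell^{-3}$. For near $y$ and $h\ge0$,
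\[
\norm{\psi+hg-y}\ge(1+h)\norm{\psi-y}-h\norm{\psi-g-y}\ge\delta+h\ell.
\]
For the other $y\in\bK$, we have $\norm{\psi+hg-y}\ge\delta+\ell-2\delta h\ge\delta+h\ell$ provided $h\le\ell/(2\delta+1)$. Thus $d_0(\psi+hg,\bD_i)\ge h\ell$ for these $h$. The direction $g/(2\delta)$ satisfies Definition \ref{def:exposed} with $\kappa=\ell^4=\ve^{12}$ when $\ve$ is small.
\end{proof}

\subsection{Loss of memory}

\begin{lemma}\label{lem:memory}
Suppose that $\bD$ is tame or that $\sigma(\psi)$ depends only on $\psi(0)$. Then, uniformly in $\phi,\tilde\phi\in\bN_\ve$ and $t\ge0$,
\[
\PP_\phi(\rho>t+1)\le\PP_{\tilde\phi}(\rho>t)+o(1).
\]
\end{lemma}

\begin{proof}
Let $X$ start from $\tilde\phi$, with exit time $\rho$. In each case we construct a solution $Y$ of \eqref{eq:Y} with $Y_0=\phi$, and we write $Z=Y-X$.

\emph{Tame domains.} Put $\eta=\exp(-\ve^{-37})$ and $K=\Vu+1$. With probability tending to one, $\rho\in j+J$ for some integer $0\le j\le e^{K/\ve}$. Use Lemma \ref{lem:exposed}, and apply Lemma \ref{lem:graze} at each such $j$ through the Markov property. This gives
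\begin{equation}\label{eq:robust}
\PP_{\tilde\phi}\Bigl(\sup_{\rho\le t\le\rho+1}d_0(X_t,\bD)\le\eta\Bigr)\le o(1)+2e^{K/\ve}\ve^{-1/2}\exp\bigl(C\ve^{-36}-\tfrac17\ve^{-37}\bigr)\to0.
\end{equation}
Take $f=-\lambda Z$, and apply Lemma \ref{lem:track} with $h=0$ on successive intervals of length $2\tau$. For a large $\lambda$ that does not depend on $\ve$,
\[
\EE\norm{Z_{2\tau(k+1)}}^4\le C(e^{-4\lambda\tau}+\lambda^{-1})\,\EE\norm{Z_{2\tau k}}^4\le\tfrac12\EE\norm{Z_{2\tau k}}^4.
\]
The same lemma controls $Z$ between these times, so $\EE\sup_{t\ge s}\norm{Z_t}^4\le Cr_\ve^4e^{-s/C}$ for all $s\ge0$. There are two consequences. First, $\mathcal H\le Cr_\ve^2/\ve\to0$ on the infinite time horizon. Second, with probability tending to one, $\norm{Z_t}<\eta$ for all $t\ge\ve^{-38}$.

By Lemma \ref{lem:lower}, $\rho\ge\ve^{-38}$ with probability tending to one. In view of \eqref{eq:robust}, $Y$ therefore leaves $\bD$ by time $\rho+1$ with probability tending to one. Lemma \ref{lem:entropy} completes this case.

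\emph{No delay in $\sigma$.} Let $\lambda=\ve^{33/64}$, so that $r_\ve=o(\lambda)$ and $\lambda=o(\sqrt\ve)$. Up to $\zeta=\inf\{t\ge0:Z(t)=0\}$, solve
\[
dY(t)=\Bigl(b(X_t)-\lambda\frac{Z(t)}{|Z(t)|}\Bigr)dt+\sqrt\ve\,\sigma(Y_t)\,dW(t),
\]
whose coefficients are locally Lipschitz away from $Z(t)=0$. Put $Y(t)=X(t)$ for $t\ge\zeta$. Because $\sigma$ has no delay, $Y$ satisfies \eqref{eq:Y} with $f=b(X_t)-b(Y_t)-\lambda1_{\{t<\zeta\}}Z/|Z|$, and the noise coefficient of $Z$ is bounded by $L|Z(t)|$. It\^o's formula for $|Z|^2$ and for $|Z|$ gives, respectively,
\[
\EE\sup_{0\le t\le1+\tau}|Z(t)|^2\le Cr_\ve^2,\qquad
\lambda\,\EE(\zeta\wedge1)\le|Z(0)|+C\,\EE\int_0^1|Z|\,dt\le Cr_\ve.
\]
Thus $\PP(Y_{1+\tau}\ne X_{1+\tau})\le\PP(\zeta>1)\to0$, and $\mathcal H\le C(r_\ve^2+\lambda^2)/\ve\to0$ on $[0,1+\tau]$. So the laws of $X_{1+\tau}$ under $\PP_\phi$ and $\PP_{\tilde\phi}$ are $o(1)$ apart in total variation. An exit by time $1+\tau$ has probability $o(1)$ under both measures, and the Markov property finishes the proof.
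\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Only \eqref{eq:explaw} remains. Let $q_\ve$ be a median of $\rho$ under $\PP_{\phi^*}$. By Lemma \ref{lem:lower}, $q_\ve\ge s_\ve^2$ for small $\ve$. Every sequence $\ve\to0$ has a subsequence along which $\PP_{\phi^*}(\rho>tq_\ve)\to F(t)$ at the continuity points of some right-continuous nonincreasing function $F$ on $(0,\infty)$. By Lemma \ref{lem:memory}, the same limit holds uniformly over initial conditions in $\bN_\ve$.

Fix $t,s,\delta>0$, and let $\theta_t$ be the first time from $tq_\ve$ on at which the solution is in $\bN_\ve\cup\bD^c$. By Lemmas \ref{lem:moment}(a) and \ref{lem:return},
\[
\PP_{\phi^*}\bigl(\rho>tq_\ve,\ \theta_t>(t+\delta)q_\ve\bigr)\le\frac{Cs_\ve}{\delta q_\ve}\to0.
\]
The strong Markov property at $\theta_t$ therefore gives
\[
F(t+s+\delta)\le F(t)F(s),\qquad F(t+\delta)F(s)\le F(t+s),
\]
whenever all the arguments are continuity points. By right continuity, $F(t+s)=F(t)F(s)$ for all $t,s>0$. Since $F\ge\frac12$ on $(0,1)$ and $F\le\frac12$ on $(1,\infty)$, it follows that $F(t)=2^{-t}$. Hence
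\begin{equation}\label{eq:median}
\lim_{\ve\to0}\PP_\phi(\rho>tq_\ve)=2^{-t}
\end{equation}
uniformly in $\phi\in\bN_\ve$. For fixed $\phi\in\bD^s$, Lemmas \ref{lem:return} and \ref{lem:lower} show that $\theta\le s_\ve^{3/2}<\rho$ with probability tending to one. So \eqref{eq:median} holds for this $\phi$ too.

It remains to prove convergence of the means. Let $U_\ve=\sup_{\phi\in\bN_\ve}\EE_\phi\rho$, which is finite for small $\ve$ by Lemma \ref{lem:upper}. Lemma \ref{lem:return} gives $\EE_\phi\rho\le(1+\norm\phi)s_\ve+U_\ve$ for all $\phi\in\bD$. By the Markov property and Lemma \ref{lem:moment}(a),
\begin{equation}\label{eq:ui}
\EE_\phi(\rho-tq_\ve)^+\le C(1+\norm\phi)s_\ve+U_\ve\,\PP_\phi(\rho>tq_\ve).
\end{equation}
Taking $t=2$ and $\phi\in\bN_\ve$, we find $U_\ve\le2q_\ve+Cs_\ve+\frac12U_\ve$, so $U_\ve\le5q_\ve$ for small $\ve$. For $\phi\in\bD^s$, \eqref{eq:median} and \eqref{eq:ui} now give
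\[
\limsup_{\ve\to0}\EE_\phi(\rho/q_\ve-t)^+\le5\cdot2^{-t}.
\]
Letting $t\to\infty$, we conclude that $\EE_\phi\rho/q_\ve\to1/\log2$. Together with \eqref{eq:median}, this proves \eqref{eq:explaw}. \qed

\section{Counterexamples}\label{sec:counter}

All solutions in this section start from $\phi^*$ unless stated otherwise. Almost surely $X_t\notin\bH$ for every $t>0$, because $X$ has positive quadratic variation on every subinterval of $(0,\infty)$. We use this to build obstacles that the solution meets at one prescribed noise level, but that paths of low action never meet.

\subsection{Proof of Theorem \ref{thm:counter}(a)}

By Remark \ref{rmk:attr}, there is $\delta>0$ such that $\bB(\bO,2\delta)$ is uniformly attracted. Let $\bD_0=\bB(\bO,\delta)$, with exit time $\rho_0$, and let $v_0=\min_{\partial\bD_0}V>0$. The tube $\bD_0$ is the interior of its closure. Indeed, with $\Gamma$ as in Lemma \ref{lem:access}, adding $h\Gamma(\cdot/\ell)$ to a boundary point increases its distance to $\bO$ by at least $h$ when $\ell$ is small enough.

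By Lemma \ref{lem:cont}, there is $\psi\in(\bD_0\cap\bH)\setminus\bO$ with $v:=V(\psi)<v_0$. Fix $v_1\in(v,v_0)$, and $r_1>0$ with $\overline{\bB(\psi,2r_1)}\subset\bD_0\setminus\bO$. Given $r_n$ and $\bD_{n-1}$, we make four choices.

\emph{Step 1.} The domain $\bD_0\setminus\overline{\bB(\psi,r_n)}$ has $\Vu\le v$. By Lemma \ref{lem:upper}, we can choose $\ve_n<n^{-2}$ so that, at this noise level, its mean exit time is at most $e^{(v+1/n)/\ve_n}$ from every initial condition, and $\sup_\phi\EE_\phi\rho_0<\infty$. Put $t_n=e^{(v+2/n)/\ve_n}$. Let $\theta_n$ be the first time from $t_n$ on at which $X^{\ve_n}_t$ is outside this domain. Then $\EE\theta_n\le(1+e^{-n})t_n$.

\emph{Step 2.} Let $\bM_n=\bC\setminus\bH$, a Borel set that almost surely contains $X^{\ve_n}_{\theta_n}$. By inner regularity, there is a compact set $\bK_n\subset\bM_n\cap\overline{\bB(\psi,r_n)}$ with
\begin{equation}\label{eq:Kn}
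\PP\bigl(X^{\ve_n}_{\theta_n}\in\overline{\bB(\psi,r_n)}\setminus\bK_n\bigr)\cdot\sup_\phi\EE_\phi\rho_0^{\ve_n}\le1.
\end{equation}
It is disjoint from the compact set $\bL_{v_1}\subset\bH$. Choose $0<\eta_n\le r_n$ so that $\bF_n=\overline{\bB(\bK_n,\eta_n)}$ is also disjoint from $\bL_{v_1}$. Put $\bD_n=\bD_{n-1}\setminus\bF_n$.

\emph{Step 3.} The domain $\bD_n$ is tame by Example \ref{ex:tame}. Its two exponents therefore have a common value $w_n$, and $w_n\ge v_1$. By Lemma \ref{lem:lower}, we can choose $\tilde\ve_n<1/n$ so that $X^{\tilde\ve_n}$ stays in $\bD_n$ up to time $e^{(w_n-1/n)/\tilde\ve_n}$ with probability at least $\frac34$.

\emph{Step 4.} Almost surely, the segments of $X^{\tilde\ve_n}$ up to that time form a compact set that does not contain $\psi$. Choose $0<r_{n+1}<r_n/2$ so that they avoid $\overline{\bB(\psi,2r_{n+1})}$ with probability at least $\frac34$.

Let $\bD$ be the connected component containing $\bO$ of
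\[
\bD_0\setminus\overline{\textstyle\bigcup_n\bB(\bK_n,\eta_n)}.
\]
The displayed set is the intersection of two sets that equal the interiors of their closures. It shares this property, and so do its components. By continuity of the segment process, it has the same exit time as $\bD$. Also $\bB(\bD,\delta)$ is uniformly attracted.

Since $\partial\bD\subset\partial\bD_0\cup\{\psi\}\cup\bigcup_n\bF_n$, we have $\Vl\ge v$. By Step 1, \eqref{eq:Kn} and the strong Markov property,
\begin{equation}\label{eq:fast}
\EE\rho^{\ve_n}\le(1+e^{-n})t_n+1.
\end{equation}
With Theorem \ref{thm:bounds}, this shows that $\liminf\ve\log\EE\rho=\Vl=v$. Steps 3 and 4 give $\EE\rho^{\tilde\ve_n}\ge\frac12e^{(w_n-1/n)/\tilde\ve_n}$. Since $\bD\subset\bD_n$, we have $w_n\ge\Vu$, in addition to $w_n\ge v_1$. By Theorem \ref{thm:bounds} again, $\limsup\ve\log\EE\rho=\Vu\ge v_1>v$. \qed

\subsection{Proof of Theorem \ref{thm:counter}(b)}

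For this equation the current time can be read off from the current segment.

\begin{lemma}\label{lem:clock}
In the setting of Theorem \ref{thm:counter}(b), for each $\ve$ there is a Borel function $\Theta_\ve:\bC\to[0,\infty]$ such that, $\PP_0$-almost surely, $\Theta_\ve(X_t)=t$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Extend $X$ by zero to all negative times. For a continuous semimartingale, the integrals $h^{-1}\int_{-\infty}^t(X(u+h)-X(u))^2du$ converge as $h\downarrow0$ to the quadratic variation, locally uniformly in probability \cite{RV}. The convergence is almost sure along some deterministic sequence $h_k$. For $\phi\in\bC$ and $s\in(-1,0)$, put
\[
Q(\phi,s)=\lim_{k\to\infty}\frac1{h_k}\int_{-1}^s(\phi(u+h_k)-\phi(u))^2du,\qquad
q(\phi,s)=\lim_{j\to\infty}j\bigl(Q(\phi,s)-Q(\phi,s-1/j)\bigr),
\]
with the value $0$ where no finite limit exists. These functions are Borel. Almost surely, for all $t\in\R$ and $s\in(-1,0)$,
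\[
q(X_t,s)=\ve\bigl(2+\tanh X(t+s-1)\bigr)^21_{\{t+s>0\}}.
\]
The right side determines $X(t+s-1)$, which is zero when $t+s\le0$. Using rational $s$ and continuity, we obtain a Borel map $\Pi:\bC\to\bC$ such that almost surely $\Pi(X_t)=X_{t-1}$ for all $t$. The set $\{s:q(X_t,s)>0\}$ has Lebesgue measure $t^+\wedge1$, and $\sum_{k\ge0}\bigl((t-k)^+\wedge1\bigr)=t$ for $t\ge0$. So we may take $\Theta_\ve(\phi)=\sum_{k\ge0}\mathrm{Leb}\{s:q(\Pi^k\phi,s)>0\}$.
\end{proof}

Repeat the construction of part (a) with $\bM_n=\{\Theta_{\ve_n}\ge t_n\}\setminus\bH$, which still contains $X^{\ve_n}_{\theta_n}$ almost surely. For all $n$ with $v+2/n<v_1$, we impose three further requirements. Each is to hold with probability at least $1-1/n$ at noise level $\ve_n$.
\begin{itemize}
\item In Step 1, take $\ve_n$ so small that the solution stays in $\bD_{n-1}$ up to time $t_n$. This is possible by Lemma \ref{lem:lower}.
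\item In Step 2, take $\eta_n$ so small that the solution avoids $\bF_n$ up to time $t_n-1$. This is possible because, by Lemma \ref{lem:clock}, it almost surely avoids the compact set $\bK_n$ up to that time.
\item In Step 4, take $r_{n+1}$ so small that the solution avoids $\overline{\bB(\psi,2r_{n+1})}$ up to time $t_n$.
\end{itemize}
The conclusions of part (a) are unaffected, and now $\PP_0(\rho^{\ve_n}\ge t_n-1)\ge1-3/n$ for large $n$. Together with \eqref{eq:fast}, this implies that $\rho^{\ve_n}/t_n\to1$ in $L^1$. Hence $\rho^{\ve_n}/\EE_0\rho^{\ve_n}\to1$ in probability. \qed

\end{document}
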